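# An exact local formula for the reciprocal character of the conjugation action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $e(G)$ be the least positive integer such that $g\mapsto e(G)|g^G|$ is a generalized character of the finite group $G$, and put $e'(G)=|G|/e(G)$. Sambale proved that $|Z(G/O_{p'}(G))|$ divides $e'(G)$. We replace this bound by an exact formula for $e'(G)_p$ in terms of fusion in centralizers. We deduce a larger explicit divisor, which is sharp, and we determine when Sambale's bound is attained. We then prove his conjectures on $S_n$ and $\mathrm{PSU}_3(q)$. His proposed relation between $e'(S_n)$ and $e'(A_n)$ holds for the 2-parts, but fails for $n=320$.

## 1. Introduction

Groups are finite and $p$ is a prime. By definition,
$$e'(G)=\gcd_{\chi\in\mathrm{Irr}(G)}\ \sum_K |K|^2\chi(K),\tag{1}$$
where $K$ runs over the conjugacy classes of $G$. The sums are integers by Galois invariance, and the regular character shows that their gcd divides $|G|$.

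Fix $P\in\mathrm{Syl}_p(G)$ and put
$$N=N_G(P),\qquad C=C_P(N),\qquad W=\{z\in P: z^G\cap P=\{z\}\}.$$
The weakly closed elements $W$ form a subgroup (Lemma 3), and $W\le C\le Z(P)$. The preimage of $Z(G/O_{p'}(G))$ in $P$ lies in $W$. It equals $W$ by the $Z^*$-theorem, which we do not need.

### Previous results

The invariant $e(G)$ was introduced by Sambale [S], following a result of Knörr. To my knowledge, the following results of [S] are the best known.

* The main theorem: $|Z(G/O_{p'}(G))|$ divides $e'(G)_p$ (Theorem 5). Equality holds if $G$ is $p$-nilpotent (Corollary 6).
* If $|G|$ is even, so is $e'(G)$ (Proposition 1).
* The prime $p$ divides $e'(G)$ if and only if it divides $e'(N)$. This happens if $C\neq1$ (Lemma 3).
* The number $e'(\mathrm{PSU}_3(q))$ divides $8$ (Proposition 12), and the prime divisors of $e'(S_n)$ are known (Proposition 14).

Sambale conjectured values for $e'(S_n)_2$ and for $e'(\mathrm{PSU}_3(q))$ with $q\equiv3\pmod 4$. From computations for $n\le45$ he also suggested that $e'(S_n)_p$ depends only on $\lfloor n/p\rfloor$, and that for $n\ge 5$
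$$e'(S_n)/e'(A_n)=\begin{cases}1&n\equiv0,1\pmod4,\\2&n\equiv2,3\pmod 4.\end{cases}\tag{2}$$

### New results

For a group $H$ with Sylow $p$-subgroup $Q$, define
$$\varepsilon_p(H)=\gcd_{\theta\in\mathrm{Irr}(Q)}\ \sum_{u\in Q}|u^H\cap Q|\,\theta(u).$$
As in (1), this is a divisor of $|Q|$. It depends only on $Q$ and on which elements of $Q$ are conjugate in $H$. In particular, factoring out a normal $p'$-subgroup does not change it. It is also multiplicative on direct products.

**Theorem A.** *For every finite group $G$ and every prime $p$,*
$$e'(G)_p=\min_x\ |x^G|_p^{\,2}\ \varepsilon_p(C_G(x)),$$
*where $x$ runs over the $p'$-elements of $G$.*

**Theorem B.**

1. *The number $|W|\cdot\gcd(2p,|C:W|)$ divides $e'(G)$.*
2. *We have $e'(G)_p=|W|$ if and only if some $p'$-element $x\in C_G(P)$ satisfies*
$$\sum_{uW\in Z(P)/W}|u^{C_N(x)}|\not\equiv0\pmod p.$$
3. *For $p=2$, we have $e'(G)_2=|W|$ if and only if $W=Z(P)$.*
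4. *For all powers $a,b$ of $p$ there is a group with $|W|=a$, $|C:W|=b$ and $e'(G)_p=a\gcd(2p,b)$.*

Thus part 1 strengthens Sambale's theorem, and it is the best possible bound in terms of $|W|$ and $|C|$.

Let $s(m)$ denote the sum of the binary digits of $m$.

**Theorem C.**

1. *We have $e'(S_n)_2=2^{s(\lfloor n/2\rfloor)}$ for $n\ge1$, and $e'(A_n)_2=2^{s(\lfloor n/4\rfloor)}$ for $n\ge4$.*
2. *For odd $p$, the number $e'(S_n)_p$ depends only on $w=\lfloor n/p\rfloor$, and $\gcd(p^2,e'(S_n))=\gcd\big(p^2,\binom{2w}{w}\big)$.*
3. *If $p\ge5$ and $n=p(p^3+3)/2$, then $e'(S_n)_p=p^2$, whereas $p^3$ divides $e'(A_n)$.*

**Theorem D.** *If $q\equiv3\pmod4$, then $e'(\mathrm{PSU}_3(q))=4$.*

Theorems C(1) and D prove Sambale's two conjectures. The relation (2) holds for the 2-parts, but it fails for infinitely many $n$, including $n=320$.

## 2. The local formula

Fix a sufficiently large cyclotomic field, in which all class functions take their values. Let $v$ be a valuation on it with $v(p)=1$, with valuation ring $\mathcal O$ and maximal ideal $\mathfrak p$. For a group $X$, let $R(X)$ be the $\mathcal O$-span of $\mathrm{Irr}(X)$. For a class function $\varphi$ on $X$ put
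$$\nu_X(\varphi)=\min_{\chi\in\mathrm{Irr}(X)}v([\varphi,\chi]).$$
Then $c\varphi\in R(X)$ if and only if $v(c)+\nu_X(\varphi)\ge0$.

The first lemma is a standard consequence of Brauer's induction theorem; compare Bonnafé [B, §3].

**Lemma 1.** *Let $\varphi$ be a class function on $G$. For each $p'$-element $x$ choose $P_x\in\mathrm{Syl}_p(C_G(x))$, and put $\varphi_x(u)=\varphi(xu)$ for $u\in P_x$. Then $\nu_G(\varphi)=\min_x\nu_{P_x}(\varphi_x)$.*

*Proof.* By scaling, it suffices to show that $\varphi\in R(G)$ if and only if $\varphi_x\in R(P_x)$ for all $x$. The forward implication follows by restricting to $\langle x\rangle\times P_x$.

For the converse, Brauer's theorem reduces us to showing that $\varphi_E\in R(E)$ for every nilpotent $E\le G$. Write $E=L\times Q$, where $L$ is a $p'$-group and $Q$ is a $p$-group. For $x\in L$, the group $Q$ is $C_G(x)$-conjugate to a subgroup of $P_x$. Hence $u\mapsto\varphi(xu)$ lies in $R(Q)$. The indicator function of $x^L$ lies in $R(L)$, because $|L|$ is a unit. The function $\varphi_E$ is the sum of the products of these two functions over the classes $x^L$ of $L$. ∎

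The next lemma uses multiplication by $(1_Q)^H$, as [S, Corollary 6] does for $p$-nilpotent groups. The definition of $\varepsilon_p$ was suggested by the formula for the marks of the characteristic idempotent of a fusion system [BD, R].

**Lemma 2.** *Let $Q\in\mathrm{Syl}_p(H)$, and put $\kappa(u)=|u^H|$ and $f(u)=|u^H\cap Q|$ for $u\in Q$. Then $f(u)_p=\kappa(u)_p$ and*
$$\nu_Q(\kappa)=\nu_Q(f)=v(\varepsilon_p(H))-v(|Q|).\tag{3}$$
*Moreover, with $K$ running over the classes of $p$-elements of $H$,*
$$v(\varepsilon_p(H))=\min_{\chi\in\mathrm{Irr}(H)}v\Big(\sum_K|K|^2\chi(K)\Big)=\min_{\chi\in\mathrm{Irr}(H)}v\Big(\sum_K|K\cap Q|^2\chi(K)\Big).\tag{4}$$

*Proof.* Let $\alpha=(1_Q)^H/|H:Q|\in R(H)$. The induction formula gives $\alpha(g)=|g^H\cap Q|/|g^H|$. So $f=\alpha\kappa$ on $Q$.

For $u\in Q$ we have $\alpha(u)\equiv\alpha(1)=1\pmod{\mathfrak p}$, which gives the first claim. The determinant of multiplication by $\alpha_Q$ on the free module $R(Q)$ is a product of values $\alpha(u)$, hence a unit. This multiplication is therefore an automorphism of $R(Q)$ and preserves $\nu_Q$. This proves (3).

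Let $\varphi(g)=|g^H|$ for $p$-elements $g$, and $\varphi(g)=0$ otherwise. By Lemma 1, both $\nu_H(\varphi)$ and $\nu_H(\alpha^2\varphi)$ equal $\nu_Q(\kappa)$. The two sums in (4) are $|H|[\varphi,\bar\chi]$ and $|H|[\alpha^2\varphi,\bar\chi]$. ∎

*Proof of Theorem A.* Apply Lemma 1 to $\varphi(g)=|g^G|$. By (1), $v(e'(G))=v(|G|)+\nu_G(\varphi)$. If $H=C_G(x)$ and $u\in P_x$, then $C_G(xu)=C_H(u)$, so $\varphi_x(u)=|x^G||u^H|$. Now (3) gives
$$v(|G|)+\nu_{P_x}(\varphi_x)=v(|G|)+v(|x^G|)+v(\varepsilon_p(H))-v(|H|)=2v(|x^G|)+v(\varepsilon_p(H)).\qquad∎$$

## 3. Weakly closed elements

**Lemma 3.** *If $z\in W$ and $u\in P$, then $(uz)^G\cap P=(u^G\cap P)z$. In particular, $W$ is a subgroup.*

*Proof.* Suppose $u^g\in P$. Both $z$ and $z^g$ centralize $u^g$. By Sylow's theorem there is $c\in C_G(u^g)$ such that $\langle z,z^{gc}\rangle$ is a $p$-group. Conjugating this group into $P$ sends both generators to $z$, so $z^{gc}=z$. Hence $(uz)^{gc}=u^gz$. This gives one inclusion. The other follows by using $z^{-1}\in W$. ∎

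We use Burnside's lemma: elements of the centre of a Sylow subgroup that are conjugate in the group are conjugate in the Sylow normalizer.

**Proposition 4.** *Let $Q\in\mathrm{Syl}_p(H)$, $M=N_H(Q)$ and $D=C_Q(M)$. Let $A\le Q$ consist of elements that are weakly closed with respect to $H$. Put $\sigma=\sum_{uA\in Z(Q)/A}|u^M|$.*

* (a) *$|A|$ divides $\varepsilon_p(H)$, with equality if and only if $p\nmid\sigma$.*
* (b) *If $A\ne D$, then $p|A|$ divides $\varepsilon_p(H)$. For $p=2$, we have $\varepsilon_2(H)=|A|$ if and only if $A=Z(Q)$.*
* (c) *If $p=2$ and $|D:A|\ge4$, then $4|A|$ divides $\varepsilon_2(H)$.*

*Proof.* (a) Let $X$ be the set of pairs $(u,u')\in Q\times Q$ of $H$-conjugate elements. By Lemma 3, $A$ acts freely on $X$ by $(u,u')\mapsto(ua,u'a)$.

The sums defining $\varepsilon_p(H)$ are $\sum_{(u,u')\in X}\theta(u)$. Since $A$ is central in $Q$, such a sum vanishes unless $A\le\ker\theta$. In that case it equals $|A|\sum_{X/A}\theta(u)$, and
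$$\sum_{X/A}\theta(u)\equiv\theta(1)\,|X/A|\pmod{\mathfrak p}.$$
So $|A|$ divides $\varepsilon_p(H)$, with equality if and only if $p\nmid|X/A|$.

Let $Q\times Q$ act on $X/A$ by conjugating the two coordinates separately. Suppose the orbit of $(u,u')$ is fixed. For $g\in Q$ we have $(u^g,u')=(ua,u'a)$ for some $a\in A$, which forces $a=1$. Thus $u\in Z(Q)$, and likewise $u'\in Z(Q)$. Conversely, all such pairs give fixed points. By Burnside's lemma there are exactly $\sigma$ fixed points, so $|X/A|\equiv\sigma\pmod p$.

(b) The number $|u^M|$ is constant on cosets of $D$, so $|D:A|$ divides $\sigma$. If $p=2$, every term of $\sigma$ is odd, so $\sigma\equiv|Z(Q):A|\pmod 2$.

(c) Call the nonempty sets $F=K\cap Q$ *fusion classes*. By Lemma 3, $A$ permutes them by multiplication. The stabilizer $A_F$ acts freely on $F$, so $|A_F|$ divides $|F|$.

Fix $\chi\in\mathrm{Irr}(H)$ and put $\psi(u)=|A|^{-1}\sum_{a\in A}\chi(ua)$ for $u\in Q$. This is the part of $\chi_Q$ whose constituents are trivial on $A$. It is constant on fusion classes and on cosets of $A$. By (4), it suffices to show that the integer
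$$\sum_F|F|^2\chi(F)=\sum_F|F|^2\psi(F)$$
lies in $2|A|\mathfrak p$. The $A$-orbit of $F$ contributes
$$|A|\cdot|F|\cdot\frac{|F|}{|A_F|}\,\psi(F)$$
to the right side. This lies in $4|A|\mathcal O$ except in the following two cases.

*Case 1: $|F|$ is odd.* Then $A_F=1$ and $|F|^2\equiv1\pmod8$. Modulo $8|A|$, these classes therefore contribute $\sum_{|F|\text{ odd}}\psi(F)$.

By Lemma 2 they are exactly the fusion classes that meet $Z(Q)$. So they correspond to the $M$-orbits on $Z(Q)$. These orbits have odd length, so $D$ permutes them freely by multiplication. As $D$ is central in $Q$, we have $\sum_{d\in D}\psi(ud)\in|D|\mathcal O$. The total contribution thus lies in $4|A|\mathcal O$.

*Case 2: $|F|_2=|A_F|=2$.* Each such $A$-orbit contributes $2|A|\psi(1)$ modulo $2|A|\mathfrak p$. We show that the number of these orbits is even.

Let $Y\subseteq Q/A$ be the image of the union of these fusion classes. Each orbit accounts for $|F|/2$ elements of $Y$, an odd number. Since $Y$ is invariant under conjugation, the number of orbits is congruent to $|Y\cap Z(Q/A)|$ modulo 2.

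Take any $uA\in Z(Q/A)$, and let $F$ be the fusion class of $u$. Then $u^Q=u[u,Q]$ and $[u,Q]\le A_F$. Hence
$$|u^Q|\le|A_F|\le|F|_2=|u^H|_2\le|u^Q|.$$
It follows that $Y\cap Z(Q/A)=\{uA\in Z(Q/A):|u^Q|=2\}$. This is a union of cosets of the nontrivial 2-group $Z(Q)/A$, so it has even size. ∎

*Proof of Theorem B(1)–(3).* Let $x$ be a $p'$-element and $H=C_G(x)$. After conjugating $x$, we may assume that $Q=P\cap H$ is a Sylow subgroup of $H$. Put $r=|P:Q|$ and $A=W\cap Q$, so that $|W|\le r|A|$. By Proposition 4(a), the term belonging to $x$ in Theorem A is a power of $p$ with
$$r^2\varepsilon_p(H)\ge r^2|A|\ge r|W|.$$

Suppose $r=1$. Then $A=W$, $M=C_N(x)$ and $C\le D$. By Proposition 4 the term is divisible by $|W|\gcd(2p,|C:W|)$. It equals $|W|$ precisely under the condition in part 2. For $p=2$ that condition is $W=Z(P)$.

Suppose $r>1$. Then the term is at least $p|W|$. This proves parts 2 and 3. It also proves part 1, except when $p=r=2$ and $|C:W|\ge4$. In that case $|C\cap Q|\ge2|W|>|A|$, so $A\ne Z(Q)$. Proposition 4(b) then gives $r^2\varepsilon_2(H)\ge8|A|\ge4|W|$. ∎

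## 4. Unitary groups and sharpness

*Proof of Theorem D.* Let $G=\mathrm{PSU}_3(q)$, $p=2$ and $t=(q+1)_2\ge4$. A Sylow 2-subgroup of $G$ is $C_t\wr C_2$, whose centre is cyclic of order $t$. The odd-order group $N/P$ acts trivially on this centre, so $|C|=t$. Theorem B(1) gives $4\mid e'(G)$.

By [S, Proposition 12], $e'(G)$ divides $8$. By Theorem A it remains to show that $\varepsilon_2(G)\le4$. We may compute this number in $H=\mathrm{SU}_3(q)$, whose centre has odd order. Here $|H|_2=2t^2$. The classes $K$ of 2-elements are determined by their eigenvalues, and are as follows.

* There are $t$ classes with eigenvalues $a,a,a^{-2}$, where $a^t=1$. The centralizer is $H$ or $\mathrm{GU}_2(q)$, so $|K|$ is odd.
* There are $(t-1)(t-2)/6$ classes whose eigenvalues are three distinct $t$-th roots of unity. This number is odd. The centralizer has order $(q+1)^2$, so $|K|_2=2$.
* The remaining classes have centralizer of order $q^2-1$, so $|K|_2=t$.

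Let $\beta$ be the Brauer character of the natural module. On semisimple elements it agrees with a generalized character of $H$. Consider $\sum_K|K|^2\beta(K)$.

The first family contributes $\sum_{\zeta^t=1}(2\zeta+\zeta^{-2})=0$ modulo 8. Each class in the second family contributes $4$ modulo $4\mathfrak p$, since $\beta(K)\equiv3\pmod{\mathfrak p}$. The third family contributes $0$ modulo 16. So the sum has valuation 2, and (4) gives $\varepsilon_2(H)\le4$. ∎

*Proof of Theorem B(4).* Taking a direct product with a cyclic group of order $a$ multiplies each of $|W|$, $|C|$ and $e'(G)$ by $a$. So we may assume $a=1$. For $b=1$ take the trivial group.

Let $p=2$. For $b=2$ take $S_4$, where $W=1$, $|C|=2$ and $\sum|K|^2=146$. For $b\ge4$ take $\mathrm{PSU}_3(q)$ with $(q+1)_2=b$; such a prime $q$ exists by Dirichlet's theorem. Here $W=1$, since permuting the diagonal entries of a nontrivial element of the first family above gives a different conjugate that commutes with it.

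Let $p$ be odd and $b>1$. Take $G=V\rtimes S_{p+1}$, where $V\le(\mathbb Z/b)^{p+1}$ consists of the vectors with sum zero. For $P=V\langle(1,\dots,p)\rangle$ we have
$$Z(P)=\{(c,\dots,c,-pc):c\in\mathbb Z/b\}.$$
Each nontrivial element of $Z(P)$ has centralizer $VS_p\ge N$, and has $p+1$ conjugates, all in $V$. Hence $W=1$ and $C=Z(P)$ has order $b$. By Burnside's lemma, the elements of $Z(P)$ form a set of representatives for the classes of $p$-elements of size prime to $p$. The first sum in (4) with $\chi=1$ is therefore congruent to
$$1+(b-1)(p+1)^2\equiv b-2p\not\equiv0\pmod{p^2}.$$
Theorems A and B(1) give $e'(G)_p=p$. ∎

## 5. Symmetric and alternating groups at the prime 2

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Z_{(p)}$, with power sums $\mathsf p_\lambda$; see [M, Chapter I]. For $F\in\mathbb Q\otimes\Lambda$, let $v(F)$ be the least valuation of a coefficient of $F$ in a basis of $\Lambda$. This does not depend on the basis.

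Let $z_\lambda$ be the centralizer order of a permutation of cycle type $\lambda$, and put
$$\Theta_n=\sum_{\lambda\vdash n}(n!/z_\lambda)^2\,\mathsf p_\lambda.$$
The Schur coefficients of $\mathsf p_\lambda$ are the irreducible character values at $\lambda$. So (1) gives $v(e'(S_n))=v(\Theta_n)$.

We also use the following consequence of Vandermonde's identity:
$$\sum_j\binom wj^2(1+Y)^j=\sum_k\binom wk\binom{2w-k}{w}Y^k.\tag{5}$$

For the rest of this section $p=2$. Recall that $v(w!)=w-s(w)$ and $v\binom{2w}w=s(w)$. The part of $\Theta_m$ coming from elements of order at most 2 is
$$B_m=\sum_j\Big(\frac{m!}{(m-2j)!\,2^jj!}\Big)^2\mathsf p_1^{m-2j}\mathsf p_2^{\,j}.$$
Let $B_m^+$ and $B_m^-$ be the subsums over even and odd $j$, respectively.

**Lemma 5.** *Let $w=\lfloor m/2\rfloor$. Then $v(B_m)=s(w)$ and $v(B_m^-)\ge v(B_m^+)=s(\lfloor w/2\rfloor)$. If $w$ is even, then $B_m\equiv2^{s(w)}\mathsf p_1^m\pmod{2^{s(w)+1}}$.*

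*Proof.* Let $r$ be the largest odd integer with $r\le m$. The $j$-th coefficient in $B_m$ is $\binom wj^2U(j)$, where $U(j)=\prod_{0\le i<j}(r-2i)^2$. We first show that the factor $U$ does not affect the valuations.

Let $\mathcal A_l$ be the $\mathbb Z_{(2)}$-span of the functions $\gamma_k(j)=2^k\binom jk$ on $\{0,\dots,l\}$. It is a ring, because $\binom jk\binom j{k'}$ is an integral combination of the $\binom ji$ with $i\le k+k'$. Write $\Delta$ for the forward difference. By Newton's formula, $\phi\in\mathcal A_l$ if and only if $2^k\mid\Delta^k\phi(0)$ for all $k\le l$.

We have $\Delta U=2hU$, where
$$h(j)=\frac{(r-2j)^2-1}2=\frac{r^2-1}2+(1-r)\gamma_1(j)+\gamma_2(j).$$
If $U\in\mathcal A_{l-1}$, then $hU\in\mathcal A_{l-1}$, so $2^l$ divides $\Delta^lU(0)=2\Delta^{l-1}(hU)(0)$. By induction, $U\in\mathcal A_w$. Multiplication by $U$ on $\mathcal A_w$ has odd determinant $\prod_jU(j)$. So $U$ is a unit of $\mathcal A_w$.

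Write $\mathsf p_2=\mathsf p_1^2+2y$, where $-y$ is the second elementary symmetric function. The monomials $\mathsf p_1^{m-2k}y^k$ are part of a basis of $\Lambda$. For any function $\beta$, the coefficient of $\mathsf p_1^{m-2k}y^k$ in $\sum_j\beta(j)\mathsf p_1^{m-2j}\mathsf p_2^j$ is $\sum_j\beta(j)\gamma_k(j)$. Thus
$$v\Big(\sum_j\beta(j)\mathsf p_1^{m-2j}\mathsf p_2^j\Big)=\min_{\phi\in\mathcal A_w}v\Big(\sum_j\beta(j)\phi(j)\Big).$$
The right side is unchanged when $\beta$ is multiplied by $U$.

Define $b(Y)=\sum_k b_kY^k$ by $\sum_j\binom wj^2(1+2Y)^j=\binom{2w}wb(Y)$. Note that $Y\mapsto-1-Y$ changes the sign of $1+2Y$. Applying $v$ to polynomials through their coefficients, we obtain
$$v(B_m)=s(w)+v(b),\qquad v(B_m^\pm)=s(w)-1+v\big(b(Y)\pm b(-1-Y)\big).$$

By (5), $b_0=1$, $b_1=w$ and $b_2=w(w-1)^2/(2w-1)$. The identity $\binom wk\binom{2w-k}w=\binom{2w-k}k\binom{2w-2k}{w-k}$ gives, for $k\le w$,
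$$v(b_k)\ge k+s(w-k)-s(w)=v\big(w!/(w-k)!\big).$$
Hence $v(b)=0$. There are now two cases.

* If $w$ is odd, then $b\equiv1+Y\pmod2$. So $b(Y)\pm b(-1-Y)\equiv1\pmod 2$.
* If $w$ is even, then $b\equiv1+w(Y+Y^2)\pmod4$. So $b(Y)+b(-1-Y)\equiv2$ and $b(Y)-b(-1-Y)\equiv0$ modulo 4.

This proves the claims on $B_m^\pm$.

Finally, let $w$ be even. Since $b\equiv1\pmod2$, every $\phi\in\mathcal A_w$ satisfies
$$\sum_j\binom wj^2\phi(j)\equiv2^{s(w)}\phi(0)\pmod{2^{s(w)+1}}.$$
Taking $\phi=U\gamma_k$ proves the last claim. ∎

Separating the cycles of length at least 3 gives
$$\Theta_n=B_n+\sum_\rho c_\rho^2\,\mathsf p_\rho B_{n-|\rho|},\qquad c_\rho=\frac{n!}{(n-|\rho|)!\,z_\rho}.\tag{6}$$
Here $\rho$ runs over the nonempty partitions with all parts at least 3 and $|\rho|\le n$.

**Lemma 6.** *For such $\rho$, put $w=\lfloor n/2\rfloor$, $w'=\lfloor(n-|\rho|)/2\rfloor$ and $d=w-w'$. Then*
$$2v(c_\rho)+s(w')\ge s(w)+1+3v\tbinom wd.$$

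*Proof.* Put $g(d)=d+3v(d!)$ and $\beta=v(w!/w'!)=v(d!)+v\binom wd$. Then $v(c_\rho)=d+\beta-v(z_\rho)$ and $s(w)-s(w')=d-\beta$. Hence
$$2v(c_\rho)+s(w')-s(w)=g(d)-2v(z_\rho)+3v\tbinom wd.$$
We must show that $g(d)>2v(z_\rho)$.

If $\rho$ has $a_i$ parts equal to $i$, then $d\ge\sum_ia_i\lfloor i/2\rfloor$ and $z_\rho=\prod_i i^{a_i}a_i!$. The function $g$ is increasing and superadditive. So it suffices to prove $g(ab)>2v(i^aa!)$ for $a\ge1$, $i\ge3$ and $b=\lfloor i/2\rfloor$.

Since $a!\,(b!)^a$ divides $(ab)!$, we have $g(ab)\ge a\,g(b)+3v(a!)$. It remains to check that $g(b)>2v(i)$. This is clear for odd $i$. If $i=2b$, then $b\ge2$ and $g(b)\ge2+3v(b!)>2+2v(b)$. ∎

*Proof of Theorem C(1).* Put $w=\lfloor n/2\rfloor$. By (6) and Lemmas 5 and 6,
$$\Theta_n\equiv B_n\pmod{2^{s(w)+1}}.\tag{7}$$
Hence $v(e'(S_n))=s(w)$.

Now let $n\ge4$ and $a=s(\lfloor w/2\rfloor)$. So $a=s(w)$ for even $w$, and $a=s(w)-1$ for odd $w$. The part of $\Theta_n$ coming from even permutations is
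$$\Theta_n^+=B_n^++\sum_\rho c_\rho^2\,\mathsf p_\rho B_{n-|\rho|}^{\mathrm{sgn}\,\rho}.$$
By Lemmas 5 and 6, the term of $\rho$ has valuation at least $s(w)+1$ if $w'$ is even, and at least $s(w)+3v\binom wd$ if $w'$ is odd. If $w$ is even and $w'$ is odd, then $d$ is odd and $\binom wd$ is even. So in all cases the valuation exceeds $a$. Therefore $v(\Theta_n^+)=a$.

For $\psi\in\mathrm{Irr}(A_n)$ put $S(\psi)=\sum_{g\in A_n}|g^{S_n}|\psi(g)$. This differs from the sum in (1) for $A_n$ by $\sum_K|K|^2\psi(K)$, taken over the classes of $A_n$ that are not classes of $S_n$. These have distinct odd cycle lengths, hence centralizers of odd order. So the difference has valuation at least $2v(|A_n|)\ge2w>a$. It therefore suffices to prove that $\min_\psi v(S(\psi))=a$.

Each Schur coefficient of $\Theta_n^+$ is a sum of one or two numbers $S(\psi)$, so the minimum is at most $a$. If $\psi$ extends to $S_n$, then $S(\psi)$ is itself such a coefficient, and $v(S(\psi))\ge a$.

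Otherwise $\chi=\psi^{S_n}$ is irreducible, has even degree, and vanishes off $A_n$. Then $2S(\psi)$ is the Schur coefficient of $\Theta_n$ belonging to $\chi$. For odd $w$ it is divisible by $2^{s(w)}=2^{a+1}$. For even $w$, by (7) and Lemma 5, it is congruent to $2^a\chi(1)\equiv0$ modulo $2^{a+1}$. In both cases $v(S(\psi))\ge a$. ∎

## 6. Symmetric and alternating groups at odd primes

Let $p$ be odd. Let $T_m$ be the subsum of $\Theta_m$ over the partitions whose parts are powers of $p$, including 1. By (4), $v(T_m)=v(\varepsilon_p(S_m))$.

This number depends only on $\lfloor m/p\rfloor$, because $S_m$ and $S_{p\lfloor m/p\rfloor}$ have a common Sylow subgroup with the same fusion of elements. The same is true of $v(m!)$. So we may define
$$\delta(\lfloor m/p\rfloor)=v\big(T_m/(m!)^2\big).$$

**Lemma 7.** *The function $\delta$ is non-increasing.*

*Proof.* The operator $\partial=\partial/\partial\mathsf p_1$ is adjoint to multiplication by $\mathsf p_1$, so it preserves $\Lambda$. Suppose $\lambda$ has $k\ge1$ parts equal to 1, and $\lambda'$ is obtained by deleting one of them. Then $\partial(\mathsf p_1\partial\mathsf p_\lambda)=k^2\mathsf p_{\lambda'}$ and $z_\lambda=kz_{\lambda'}$. Hence the map $F\mapsto\partial(\mathsf p_1\partial F)$ sends $T_m/(m!)^2$ to $T_{m-1}/((m-1)!)^2$. This map cannot decrease $v$. ∎

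**Lemma 8.** *Let $c=2$ if $p=3$, and $c=3$ if $p\ge5$. There is $y\in\Lambda$ such that*
$$T_{pw}\equiv\sum_{k=0}^{\min(w,c-1)}p^k\binom wk\binom{2w-k}w\mathsf p_1^{p(w-k)}y^k\pmod{p^c}.$$
*In particular, $\gcd(p^2,\varepsilon_p(S_{pw}))=\gcd\big(p^2,\binom{2w}w\big)$.*

*Proof.* If a permutation has a cycle of length $l$, its class size is divisible by $(l-1)!$. For $l\ge p^2$ this is a multiple of $p^2$. Such classes contribute $0$ modulo $p^4$.

The class of a product of $j$ disjoint $p$-cycles has size
$$\binom wj\prod_{t=w-j}^{w-1}\ \prod_{i=1}^{p-1}(pt+i)\equiv\binom wj\big((p-1)!\big)^j\pmod{p^c}.$$
For $p\ge5$ this congruence is Wolstenholme's theorem. For $p=3$ it follows from $(3t+1)(3t+2)\equiv2\pmod9$.

Since $\mathsf p_p\equiv\mathsf p_1^p\pmod p$, we can write $((p-1)!)^2\,\mathsf p_p=\mathsf p_1^p+py$ with $y\in\Lambda$. Now apply (5). The last claim follows from $w\binom{2w-1}w=\frac w2\binom{2w}w$. ∎

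Let $x\in S_n$ be a $p'$-element with $m_i$ cycles of length $i$. Throughout, $p\nmid i$. Put $w=\lfloor n/p\rfloor$ and $w_i=\lfloor m_i/p\rfloor$, so that $\sum_i iw_i\le w$. Since $C_{S_n}(x)=\prod_iC_i\wr S_{m_i}$, we have
$$\varepsilon_p(C_{S_n}(x))=\prod_i\varepsilon_p(S_{m_i})\tag{8}$$
and
$$v(|x^{S_n}|)=v(n!)-\sum_iv(m_i!)=w-\sum_iw_i+v\Big(\frac{w!}{\prod_iw_i!}\Big)\ge\frac{w-w_1}2.\tag{9}$$

*Proof of Theorem C(2).* By Theorem A, (8) and (9), $v(e'(S_n))$ is the minimum over $x$ of $2v(n!)+\sum_i\delta(w_i)$.

Every tuple $(w_i)$ with $\sum_i iw_i=w$ occurs: take $m_i=pw_i$ for $i>1$. If $\sum_i iw_i<w$, then by Lemma 7 we may increase $w_1$ without increasing the sum. Therefore
$$v(e'(S_n))=2v((pw)!)+\min_{\sum iw_i=w}\ \sum_i\delta(w_i),$$
which depends only on $w$.

We may now assume $n=pw$. Then $x\ne1$ implies $w_1<w$. By (9), the term of every $x\neq1$ in Theorem A is divisible by $p^2$. Lemma 8, applied to the term of $x=1$, completes the proof. ∎

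*Proof of Theorem C(3).* Here $n=pw$ with $w=(p^3+3)/2$. Put $h=(p-1)/2\ge2$. In base $p$, the numbers $w-2$, $w-1$ and $w$ have digits
$$(h,h,h),\qquad(h,h,h+1),\qquad(h,h,h+2).$$
By Kummer's theorem on carries, $p\nmid\binom{2w-4}{w-2}$ and $p\mid\binom{2w-2}{w-1}$, while $p^3\mid\binom{2w-k}w$ for $k=0,1,2$. Lemma 8 gives
$$\varepsilon_p(S_p)=\varepsilon_p(S_{n-2p})=1,\qquad p\mid\varepsilon_p(S_{n-p}),\qquad p^3\mid\varepsilon_p(S_n).\tag{10}$$

Let $x_0$ be a product of $p$ disjoint transpositions. Since $p\nmid w(w-1)$, (9) gives $v(|x_0^{S_n}|)=1$. By (8) and (10), the term of $x_0$ in Theorem A is $p^2$. Theorem C(2) shows that $p^2\mid e'(S_n)$. Hence $e'(S_n)_p=p^2$.

Now let $x$ be a $p'$-element of $A_n$, and put $d=w-w_1$. Note that $|x^{A_n}|_p=|x^{S_n}|_p$. We show that the term of $x$ in Theorem A for $A_n$ is divisible by $p^3$.

Suppose $d\ge2$. If $v(|x^{S_n}|)\le1$, then (9) forces $d=2$ and $w_2=1$. Then $x$ moves at most $2p$ points and has at least $p$ cycles of length 2. So $x$ is conjugate to $x_0$, which is an odd permutation. This contradiction shows that the term is divisible by $p^4$.

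Suppose $d\le1$. Then $C_{S_n}(x)=S_{m_1}\times L$ with $L$ a $p'$-group, and $A_{m_1}\le C_{A_n}(x)$. The leading base-$p$ digit of $m_1$ is $h\ge2$, so $m_1$ is not a sum of distinct powers of $p$. Hence no class of $p$-elements of $S_{m_1}$ splits in $A_{m_1}$. It follows that
$$\varepsilon_p(C_{A_n}(x))=\varepsilon_p(S_{m_1})=\varepsilon_p(S_{n-dp}).$$
For $d=0$ this is divisible by $p^3$, by (10). For $d=1$ it is divisible by $p$, and $|x^{A_n}|_p^2\ge p^2$ by (9).

Thus $p^3$ divides $e'(A_n)$. ∎

For $p=5$ we get $e'(S_{320})_5=25$ and $125\mid e'(A_{320})$. The proof also shows that the minimum in Theorem A need not be attained at $x=1$, nor at any element that centralizes a Sylow $p$-subgroup.
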